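\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Adj}{\mathrm{Adj}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of finiteness for ternary forms\\ of given discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field. Janbazi and Shankar showed that the ternary forms over $\cO_K$ of given degree and given nonzero discriminant lie in finitely many $\GL_3(\cO_K)$-orbits. We give a short proof of this theorem and of its $S$-integral version. Faltings' theorem remains the diophantine input, but invariant theory, Galois cohomology and the theorem of Borel--Harish-Chandra are replaced by one inequality coming from the chain rule. We also deduce their finiteness theorem for the $27$-dimensional representation of $\GL_3$, without its hypothesis on the Picard rank.
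\end{abstract}

\section{Introduction}

Birch and Merriman \cite{BM} proved that integral binary forms of given degree and nonzero discriminant fall into finitely many classes. Janbazi and Shankar \cite{JS} extended this to three variables, and the purpose of this article is to simplify their proof. For a ring $A$, write $V_n(A)$ for the module of forms of degree $n$ in $x=(x_1,x_2,x_3)$ over $A$, with the action $(\gamma\cdot f)(x)=f(x\gamma)$ of $\GL_3(A)$. Let $\Delta\in\Z[V_n]$ be the discriminant. Throughout, $K$ is a number field, $S$ is a finite set of places of $K$ including the infinite ones, and $R=\cO_{K,S}$.

\begin{theorem}\label{main}
Let $n\geq2$ and $0\neq D\in R$. Then
\[
T=\{f\in V_n(R):\Delta(f)\in DR^\times\}
\]
is a finite union of $\GL_3(R)$-orbits.
\end{theorem}

The case $R=\cO_K$ gives the theorem on forms of fixed discriminant \cite[Theorem 1]{JS}. The case $D=1$ is the theorem on forms with good reduction outside $S$ \cite[Theorem 2]{JS}.

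The remaining theorem of \cite{JS} is about the representation $V_{2,2}$ of highest weight $(4,2)$. Its elements are the forms of bidegree $(2,2)$ in $x$ and $z=(z_1,z_2,z_3)$, taken modulo multiples of $xz^t$. The action is $(\gamma\cdot v)(x,z)=v(x\gamma,z\delta(\gamma))$, where $\delta(\gamma)=\det(\gamma)(\gamma^{-1})^t$. An element $v$ cuts out a subscheme $X_v$ of the flag variety $F=\{xz^t=0\}\subset\P^2\times\P^2$. It has \emph{good reduction} at a prime $\pp\nmid2$ if, modulo $\pp$, this subscheme is a smooth K3 surface and both projections to $\P^2$ are finite double covers.

\begin{theorem}\label{main22}
Suppose that $S$ contains the places above $2$. Then the elements of $V_{2,2}(R)$ with good reduction outside $S$ lie in finitely many $\GL_3(R)$-orbits.
\end{theorem}

This is \cite[Theorem 4]{JS}, except that we do not require $X_v$ to have Picard rank $2$.

In \cite{JS}, Theorem \ref{main} is proved by first obtaining finiteness over $\C$. For $n\geq4$ this uses Faltings' theorem and the uniqueness of the $g^2_n$ on a smooth plane curve. For $n=3$ it uses Siegel's theorem and the invariants of ternary cubics. The return from $\C$ to $R$ goes through the ring of invariants, GIT stability, local Galois cohomology, and the reduction theory of Borel--Harish-Chandra \cite{BHC} in its $S$-arithmetic form.

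We avoid this return trip by keeping all equivalences defined over $K$. Call $f,g\in V_n(K)$ \emph{similar} if $g=\lambda\,\gamma\cdot f$ for some $\lambda\in K^\times$ and $\gamma\in\GL_3(K)$. For $n\geq3$ the proof has two steps.
\begin{enumerate}
\item The set $T$ meets finitely many similarity classes. We apply Faltings' theorem to the curve $f=0$, or to a triple cover of it when $n=3$.
\item Each similarity class contains finitely many of the orbits in $T$. Differentiating the equation $g=\lambda\,\gamma\cdot f$ bounds $\|\gamma\|\,\|\gamma^{-1}\|$ at every prime of $R$. This leaves finitely many possibilities for the lattice $R^3\gamma$ up to scaling.
\end{enumerate}
Besides Faltings' theorem, these steps use only the Nullstellensatz, textbook facts about curves, the finiteness of the class group and the unit theorem.

\begin{remark}
{\bf (1).} We do not remove the dependence on Faltings' theorem, and we use it in place of Siegel's theorem when $n=3$. The case $n=2$ is classical. As in \cite{JS}, we take it from the theory of quadratic forms; the deduction is given in \S3.3.

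\smallskip
\noindent{\bf (2).} After \cite{JS}, the closest earlier works are those of Javanpeykar--Loughran \cite{JL} and Javanpeykar--Loughran--Mathur \cite{JLM}, which combine Faltings' theorem with the theory of moduli stacks. The statement of Step 1 is contained in \cite[Theorem 1.1]{JL}. Finiteness for smooth plane curves over $R$, essentially the case $D=1$, is proved in \cite{JLM}. Step 2 can be seen as an elementary and quantitative substitute for the separatedness of the moduli stack in those papers, and for the properness of the group action in Ellenberg--Lawrence--Venkatesh \cite[\S3]{ELV}. Koll\'ar \cite{Ko} studies the integral models of a given form by means of GIT. None of these results is used below.

\smallskip
\noindent{\bf (3).} Lemma \ref{gradient} is the standard Nullstellensatz estimate from the theory of heights (compare the proof of \cite[Theorem VIII.5.6]{Si}), applied to the gradient. Passing to a ramified cover with controlled bad reduction is an old device, familiar from the Kodaira--Parshin construction and central to \cite{JLM}. The sextic covariant of \S2.3, and the idea of applying Theorem \ref{main} to it, are from \cite{JS}.
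\end{remark}

\section{Preliminaries on $V_n$ and $V_{2,2}$}

This section records an estimate for gradients, and attaches curves to the elements of the two representations. The material of \S2.3 is needed only for Theorem \ref{main22}.

\subsection{The discriminant and the gradient}

We need two standard properties of the discriminant (see \cite{De}).
\begin{itemize}
\item[(D1)] Over any field, $C_f=\{f=0\}\subset\P^2$ is a smooth curve if and only if $\Delta(f)\neq0$.
\item[(D2)] We have $\Delta(\lambda\,\gamma\cdot f)=\lambda^{3(n-1)^2}\det(\gamma)^{n(n-1)^2}\Delta(f)$.
\end{itemize}
By (D2), the set $T$ is stable under $\GL_3(R)$.

Let $\nabla f$ be the column vector of the partial derivatives $\partial_jf$. Given a prime $\pp$ of $R$, we write $|\cdot|$ for the $\pp$-adic absolute value, and $\|\cdot\|$ for the largest absolute value of an entry of a vector or matrix. Thus $\|AB\|\leq\|A\|\,\|B\|$.

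\begin{lemma}\label{gradient}
There is a nonzero $d\in R$, depending only on $n$ and $D$, such that
\[
\|\nabla f(x)\|\geq|d|\,\|x\|^{n-1}
\]
for all $f\in T$, all $x\in K^3$ and all primes $\pp$ of $R$.
\end{lemma}

\begin{proof}
By (D1) and Euler's identity, the polynomial $\Delta(f)x_i$ vanishes at every point $(f,x)$ of $V_n(\C)\times\C^3$ with $\nabla f(x)=0$. Apply the Nullstellensatz over $\Q$ and clear denominators. We obtain positive integers $c,N$ and identities
\[
c\,\Delta(f)^Nx_i^N=\sum_{j=1}^3G_{ij}(f,x)\,\partial_jf(x)\qquad(i=1,2,3),
\]
where the polynomials $G_{ij}$ have integer coefficients. We may take them homogeneous of degree $N-n+1$ in $x$. Put $d=cD^N$. For $f\in T$ and $x\neq0$, choosing $i$ with $|x_i|=\|x\|$ gives $|d|\,\|x\|^N\leq\|x\|^{N-n+1}\|\nabla f(x)\|$.
\end{proof}

\subsection{Curves attached to elements of $V_n$}

Let $n\geq3$, let $k$ be a field of characteristic other than $2$ and $3$, and let $f\in V_n(k)$ have nonzero discriminant. Write $H_f=\det(\partial_i\partial_jf)$ for its Hessian, and define
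\[
Y_f=\begin{cases}
C_f\subset\P^2&\text{if }n\geq4,\\
\{[x:w]: f(x)=0,\ w^3=H_f(x)\}\subset\P^3&\text{if }n=3.
\end{cases}
\]
Put $m=n-3$ in the first case and $m=2$ in the second.

\begin{lemma}\label{curve}
The scheme $Y_f$ is a smooth, geometrically connected curve, whose genus is at least $2$ and depends only on $n$. Its canonical bundle is $\cO(m)$, and the coordinates form a basis of $H^0(Y_f,\cO(1))$.
\end{lemma}

\begin{proof}
For $n\geq4$, smoothness is (D1). Let $n=3$. A smooth cubic meets its Hessian in nine distinct geometric points, its flexes \cite[\S2]{AD}, and so the intersection is transversal by B\'ezout's theorem. At a point of $Y_f$ we have $x\neq0$, and the gradients of the two equations are $(\nabla f,0)$ and $(-\nabla H_f,3w^2)$. If $w\neq0$, they are independent because $\nabla f\neq0$. If $w=0$, they are independent by transversality.

So $Y_f$ is a smooth complete intersection in both cases. A smooth complete intersection curve in $\P^r$, cut out by equations of degrees $d_i\geq2$, is geometrically connected, is embedded by the complete linear system $|\cO(1)|$, and has canonical bundle $\cO(\sum d_i-r-1)$; see \cite[Exercise II.8.4]{Ha}. Hence the genus is $(n-1)(n-2)/2$ for $n\geq4$, and $10$ for $n=3$.
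\end{proof}

\subsection{Sextics attached to elements of $V_{2,2}$}

Assume that $2$ is invertible. Represent $v\in V_{2,2}$ as $zQ_xz^t$, with $Q_x$ a symmetric matrix of quadratic forms in $x$, and set
\[
I(v)=x\,\Adj(Q_x)\,x^t\in V_6.
\]
If $z,z'$ are vectors with cross product $z\times z'=x$, the Cauchy--Binet formula gives
\begin{equation}\label{local}
I(v)(x)=ac-b^2,\qquad\text{where}\quad v(x,sz+tz')=as^2+2bst+ct^2.
\end{equation}
As $z$ and $z'$ are orthogonal to $x$, this shows that $I(v)$ does not depend on the representative of $v$. As $z\delta(\gamma)\times z'\delta(\gamma)=\det(\gamma)\,x\gamma$, it also shows that
\begin{equation}\label{cov}
I(\gamma\cdot v)=\det(\gamma)^2\,\gamma\cdot I(v).
\end{equation}
(Both assertions are polynomial identities over $\Z[1/2]$, so it is enough to check them over $\C$.)

Over a field, let $E\subset\cO^3$ be the rank $2$ bundle on $\P^2$ whose fibre at $[x]$ is $\{z:xz^t=0\}$. The first projection identifies $F$ with the bundle of lines in $E$, and the cross product identifies $\det E$ with $\cO(-1)$. An element $v$ gives a section of
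\[
W=\Sym^2(E^\vee)\otimes\cO(2),
\]
a bundle of rank $3$ with determinant $\cO(9)$. The expression $ac-b^2$ defines a nondegenerate quadratic form $q:W\to\cO(6)$, and \eqref{local} says that $I(v)=q(v)$.

\begin{lemma}\label{branch}
Let $k$ be a field of characteristic other than $2$, and let $v\in V_{2,2}(k)$. If $X_v$ is smooth and its first projection to $\P^2$ is finite, then $\Delta(I(v))\neq0$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. By finiteness, $v$ vanishes nowhere as a section of $W$. So each point of $\P^2$ has a neighbourhood, and a frame of $E$ over it, in which $v=as^2+2bst+ct^2$ with $a$ invertible. Over this neighbourhood $X_v$ has the equation $y^2=b^2-ac$, where $y=as/t+b$. Since $X_v$ is smooth, $b^2-ac$ and its differential have no common zero. Now apply (D1).
\end{proof}

\section{Finiteness for ternary forms}

We carry out the two steps of the introduction, and then prove Theorem \ref{main}.

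\subsection{Similarity classes}

The diophantine input is the following.

\begin{theorem}[Faltings \cite{Fa}]\label{faltings}
Up to $K$-isomorphism, only finitely many smooth, projective, geometrically connected curves over $K$ of a given genus $\geq2$ have good reduction outside a given finite set of places.
\end{theorem}

\begin{proposition}\label{step1}
For $n\geq3$, the set $T$ meets finitely many similarity classes.
\end{proposition}

\begin{proof}
Let $f\in T$. By Lemma \ref{curve} and the Jacobian criterion, the equations of $Y_f$ define a smooth projective model at every prime of $R$ not dividing $6D$. By Theorem \ref{faltings}, the curves $Y_f$ therefore fall into finitely many $K$-isomorphism classes.

On a fixed curve $Y$, the canonical bundle has finitely many $m$th roots, because $\Pic(Y)[m]$ is finite. So the pairs $(Y_f,\cO(1))$ also fall into finitely many $K$-isomorphism classes. Since the coordinates form a basis of $H^0(Y_f,\cO(1))$, an isomorphism of pairs is induced by a projective transformation over $K$. Hence the embedded curves $Y_f$ are finite in number up to such transformations. A smooth plane curve determines its equation up to a scalar, so this finishes the proof for $n\geq4$.

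Let $n=3$. Then $C_f$ is the image of $Y_f$ under projection from $P=[0:0:0:1]$. This point is the only isolated fixed point in $\P^3$ of the map $\sigma:[x:w]\mapsto[x:\zeta w]$, where $\zeta\in\overline K$ is a primitive cube root of unity. Note that $\sigma$ preserves $Y_f$.

Fix $Y\subset\P^3$ in one of the finitely many classes above. For each $f$ with $Y_f$ in this class, choose $\phi_f\in\PGL_4(K)$ with $\phi_f(Y_f)=Y$. The stabilizer of $Y$ in $\PGL_4(\overline K)$ is finite: it acts faithfully on the irreducible curve $Y_{\overline K}$, which spans $\P^3$, and a curve of genus $\geq2$ has finitely many automorphisms. This stabilizer contains $\phi_f\sigma\phi_f^{-1}$, whose isolated fixed point is $\phi_f(P)$. So $\phi_f(P)$ takes finitely many values. If $\phi_f(P)=\phi_g(P)$, then $\phi_g^{-1}\phi_f$ fixes $P$ and carries $Y_f$ to $Y_g$. It therefore induces an element of $\PGL_3(K)$ carrying $C_f$ to $C_g$, and $f$ and $g$ are similar.
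\end{proof}

\subsection{Integral orbits in a similarity class}

The next lemma is the main point of the article. Let $d$ be as in Lemma \ref{gradient}.

\begin{lemma}\label{key}
Let $n\geq3$, and suppose that $f,g\in T$ satisfy $g=\lambda\,\gamma\cdot f$ with $\lambda\in K^\times$ and $\gamma\in\GL_3(K)$. Let $\fa$ be the fractional ideal of $R$ generated by the entries of $\gamma$. Then
\[
d^2\fa R^3\subset R^3\gamma\subset\fa R^3.
\]
\end{lemma}

\begin{proof}
Fix a prime $\pp$ of $R$. Differentiating $g(x)=\lambda f(x\gamma)$ gives
\[
\lambda\,(\nabla f)(x\gamma)=\gamma^{-1}\nabla g(x).
\]
Take for $x$ a standard basis vector with $\|x\gamma\|=\|\gamma\|$. Then $\|\nabla g(x)\|\leq1$, so Lemma \ref{gradient} gives the first of the inequalities
\[
|\lambda|\,|d|\,\|\gamma\|^{n-1}\leq\|\gamma^{-1}\|,\qquad
|\lambda|^{-1}|d|\,\|\gamma^{-1}\|^{n-1}\leq\|\gamma\|.
\]
The second follows by exchanging $f$ and $g$. Multiplying them, we find
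\[
|d|^2\bigl(\|\gamma\|\,\|\gamma^{-1}\|\bigr)^{n-2}\leq1.
\]
Since $\|\gamma\|\,\|\gamma^{-1}\|\geq1$ and $n\geq3$, it follows that $|d|^2\|\gamma\|\,\|\gamma^{-1}\|\leq1$. This holds at every $\pp$, so $d^2\fa R^3\gamma^{-1}\subset R^3$. That is the first inclusion, and the second holds by the definition of $\fa$.
\end{proof}

\begin{proposition}\label{step2}
Let $n\geq3$ and $f\in T$. The elements of $T$ similar to $f$ lie in finitely many $\GL_3(R)$-orbits.
\end{proposition}

\begin{proof}
Write each such element as $g=\lambda_g\,\gamma_g\cdot f$. After multiplying $\gamma_g$ by a scalar and adjusting $\lambda_g$, we may assume that the ideal $\fa$ generated by its entries lies in a fixed finite set of representatives of the class group of $R$. Each group $\fa R^3/d^2\fa R^3$ is finite, so by Lemma \ref{key} the lattice $R^3\gamma_g$ takes finitely many values.

Suppose that $R^3\gamma_g=R^3\gamma_h$. Then $\eta=\gamma_g\gamma_h^{-1}$ belongs to $\GL_3(R)$, and $g=u\,\eta\cdot h$ with $u=\lambda_g/\lambda_h$. As $g,h\in T$, property (D2) forces $u\in R^\times$. A scalar matrix $t\in R^\times$ multiplies forms by $t^n$. Hence each lattice accounts for at most $[R^\times:(R^\times)^n]$ orbits, and this index is finite by the unit theorem.
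\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $n\geq3$, the theorem follows from Propositions \ref{step1} and \ref{step2}.

For $n=2$ we use the classical finiteness of class numbers \cite[103:4]{OM}: on a nondegenerate quadratic space over $K$, the $R$-lattices with $R$-valued bilinear form and given volume (determinant ideal) fall into finitely many isometry classes.

To $f\in T$, attach the lattice $R^3$ with Gram matrix $(\partial_i\partial_jf)$, whose determinant is $\pm2\Delta(f)$. Two forms lie in the same orbit exactly when their lattices are isometric. All these lattices are integral of volume $2DR$, so it suffices to check that they span finitely many quadratic spaces over $K$, up to isometry. The determinant has finitely many possibilities modulo squares, by the unit theorem. At a prime of $R$ not dividing $2D$ the lattice is unimodular, so the Hasse invariant is trivial. At each of the finitely many other places there are finitely many ternary quadratic spaces. The Hasse--Minkowski theorem completes the proof. \qed

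\section{Finiteness for $V_{2,2}$}

We deduce Theorem \ref{main22} by showing that a smooth sextic has finitely many preimages under $I$.

\subsection{The fibres of the sextic covariant}

\begin{proposition}\label{fibres}
Let $h\in V_6(\C)$ have nonzero discriminant. Then only finitely many $v\in V_{2,2}(\C)$ satisfy $I(v)=h$.
\end{proposition}

\begin{proof}
We use the notation of \S2.3. Since $xz^t$ is irreducible, $V_{2,2}(\C)$ embeds in $H^0(\P^2,W)$. Let $B$ be the bilinear form attached to $q$. The Zariski tangent space of the scheme $I^{-1}(h)$ at a point $v$ consists of the $v'\in V_{2,2}(\C)$ with $B(v,v')=0$. It is enough to show that this space is zero.

The section $v$ vanishes nowhere, since $h=q(v)$ would be singular at a zero of $v$. So $M=W/\cO v$ is a bundle of rank $2$ with determinant $\cO(9)$, and $M^\vee\cong M(-9)$. Let $v^\perp\subset W$ be the kernel of $B(v,\cdot)$. As $B$ is nondegenerate, it identifies $v^\perp$ with $M^\vee(6)\cong M(-3)$. We thus have an exact sequence
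\[
0\longrightarrow\cO(-3)\longrightarrow W(-3)\longrightarrow v^\perp\longrightarrow0.
\]
A section of $W(-3)=\Sym^2(E^\vee)(-1)$ is the same as a section of $\cO_F(-1,2)$. This line bundle has degree $-1$ on every fibre of the second projection $F\to\P^2$, so $H^0(\P^2,W(-3))=0$. Also $H^1(\P^2,\cO(-3))=0$. Hence $H^0(\P^2,v^\perp)=0$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main22}}

Let $v\in V_{2,2}(R)$ have good reduction outside $S$. Lemma \ref{branch}, applied modulo each prime of $R$, gives $\Delta(I(v))\in R^\times$. By Theorem \ref{main} and \eqref{cov}, we can move $v$ within its orbit so that $I(v)=uh$, where $u\in R^\times$ and $h$ lies in a fixed finite set of sextics of nonzero discriminant. A scalar matrix $t\in R^\times$ multiplies $I(v)$ by $t^{12}$, so we may also take $u$ from a fixed finite set.

The monomials not divisible by $x_1z_1$ form a basis of $V_{2,2}$ over any ring, so an embedding $K\subset\C$ gives an embedding $V_{2,2}(R)\subset V_{2,2}(\C)$. Proposition \ref{fibres} now leaves finitely many possibilities for $v$. \qed

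\end{document}
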